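\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title{Degree-One Deformations for Symplectic Reflection Groups}
\author{Claude}
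\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drinfeld orbifold algebras are deformations of skew group algebras in which the
commutator of two vectors has polynomial degree at most one. We determine their
parameter maps for every symplectic reflection group, with no restriction on
support. For the symmetric group on its doubled permutation representation the
maps form a variety with eleven explicit irreducible components. This completes
a classification of Foster-Greenwood and Kriloff and proves two of their
dimension conjectures. The general algebra on one component is the polynomial
part of a trigonometric Cherednik algebra. Among irreducible symplectic
reflection groups, only the symmetric groups and the odd dihedral groups admit
degree-one deformations, and each admits exactly one three-parameter family.
\end{abstract}

\section{Introduction}

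A finite group $G$ acting linearly on a complex vector space $V$ determines the
skew group algebra $S(V)\#G$, a noncommutative substitute for the invariant ring
$S(V)^G$. One deforms it by setting the commutator of $v,w\in V$ equal to
$\sum_g\kappa_g(v,w)g$, and asks that the result have a
Poincar\'e--Birkhoff--Witt (PBW) basis.

When the $\kappa_g$ are scalar valued, the PBW conditions are linear. The
resulting algebras go back to Drinfeld~\cite{Dr}, and they include the
symplectic reflection algebras and rational Cherednik algebras of~\cite{EG}.
When the $\kappa_g$ may also have a linear part, the conditions are quadratic.
Such degree-one deformations were studied by Halbout, Oudom and
Tang~\cite{HOT}, and Shepler and Witherspoon~\cite{SW} characterized them under
the name Drinfeld orbifold algebras.

Foster-Greenwood and Kriloff solved the PBW conditions for $S_n$ acting on its
permutation representation $W$~\cite{FGK17}. In~\cite{FGK21} they treated the
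doubled permutation representation $W^*\oplus W$ and the doubled standard
representation, assuming that the linear part of $\kappa$ is supported only on
the identity or only off the identity. For $W^*\oplus W$ these two cases gave
two projective varieties, whose dimensions they conjectured to be seven and
four. They found one family with mixed support, and they left open both the
mixed case \cite[Table~2 and Remark~6.6]{FGK21} and the case of other complex
reflection groups. Here we remove the hypothesis on support and allow any
symplectic reflection group. Our main results are as follows.

\begin{Theorem}\label{thA}
Let $S_n$ $(n\ge3)$ act on $W^*\oplus W$. The Drinfeld orbifold algebra maps, of
arbitrary support, form a cone in $\C^{21}$ cut out by quadrics that do not
depend on $n$.
\begin{enumerate}
\item[$(1)$] The cone has exactly eleven irreducible components: five of
dimension eight, five of dimension seven, and one of dimension six. On six of
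them the general map has linear part supported both on and off the identity.
\item[$(2)$] The two projective varieties of~\cite{FGK21} have dimensions seven
and four, as conjectured.
\item[$(3)$] On one component, the general algebra is isomorphic to the
subalgebra of a $\mathfrak{gl}_n$-type rational Cherednik algebra $H_{1,c}$
generated by $S_n$ and the elements $x_i$ and $x_iy_i$.
\end{enumerate}
\end{Theorem}

The components are listed in Table~\ref{tab}. The three parts are proved in
Theorem~\ref{thm:components}, Corollary~\ref{cor:conj} and
Theorem~\ref{thm:trig}.

\begin{Theorem}\label{thB}
Let $G\subset Sp(V)$ be an irreducible symplectic reflection group, for example
an irreducible complex reflection group acting on $\h^*\oplus\h$. There is a
Drinfeld orbifold algebra map with nonzero linear part if and only if $G$ is
$S_n$ with $n\ge3$, or is dihedral of order $2m$ with $m\ge5$ odd, and $V$ is
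its doubled reflection representation. In these cases all such maps form one
three-parameter family, and their linear parts vanish at the identity.
\end{Theorem}

See Theorem~\ref{thm:irreducible} for generators and relations. Both theorems
are deduced from Theorem~\ref{thm:general}, which allows reducible groups and
any trivial summand. It also covers the group $S_2$, which was omitted
in~\cite{FGK21}.

The new content of Theorem~\ref{thB} is that the list of groups and maps is
complete. The family for $S_n$ is that of \cite[Theorem~6.4]{FGK21}. The
dihedral family, over $\mathbb R$ and without its constant parameter $c$, is
the key example of \cite[Section~3.3]{HOT}. That paper also recognizes odd
dihedral groups as the source of the constant correction terms needed to
quantize a linear Poisson structure. Our Lemma~\ref{lem:rotation} is a uniform
version of the computations of these terms in~\cite{HOT} and
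\cite[Section~5]{FGK21}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pre} solves the linear
PBW conditions, and Section~\ref{sec:lift} solves the quadratic ones. In
Section~\ref{sec:perm} we decompose the parameter variety for $W^*\oplus W$, and
in Section~\ref{sec:algebras} we describe the resulting algebras.

\section{Preliminaries}\label{sec:prelim}

\subsection{Drinfeld orbifold algebras}

Put $\hV=V\oplus\C$, and write $z=z^L+z^C$ for the two components of $z\in\hV$.
A \emph{parameter map} is a sum $\kappa=\sum_{g\in G}\kappa_gg$ with
$\kappa_g\colon\bigwedge^2V\to\hV$. We extend $\kappa_g$ to $\hV$ by
$\kappa_g(1,\cdot)=0$. The algebra
\[
\cH_\kappa=T(V)\#G\big/\langle vw-wv-\kappa(v,w)\mid v,w\in V\rangle
\]
is a \emph{Drinfeld orbifold algebra} if the natural map
$S(V)\#G\to\gr\cH_\kappa$ is an isomorphism.

\subsection{Drinfeld orbifold algebra maps}

For a skew bilinear map $\mu$ and a linear map $\lambda$, both with values in
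$S(V)$, set
$(\mu\wedge\lambda)(v_1,v_2,v_3)=\sum_{\rm cyc}\mu(v_2,v_3)\lambda(v_1)$. The
sum is over cyclic permutations. This map is alternating, so
\begin{equation}\label{eq:plane}
\mu\wedge\lambda=0\quad\text{if $\mu$ and $\lambda$ factor through a common
two-dimensional quotient of $V$.}
\end{equation}
For linear forms we use the convention
$(\lambda\wedge\lambda')(v,w)=\lambda(v)\lambda'(w)-\lambda(w)\lambda'(v)$.
Given $\kappa$, put
\[
\psi_g=\kappa_g^C\wedge(g-1),\qquad
\phi_{x,y}(v_1,v_2,v_3)=\sum_{\rm cyc}\kappa_x\big(v_1+yv_1,\kappa_y^L(v_2,v_3)\big).
\]

\begin{Definition}[{\cite[Definition~2.1]{FGK21}}]
A parameter map is a \emph{Drinfeld orbifold algebra map} if, for all
$g,h\in G$ and $v,w\in V$,
\begin{gather}
\im\kappa_g^L\subseteq V^g,\qquad
\kappa_{hgh^{-1}}(hv,hw)=h\kappa_g(v,w),\qquad
\kappa_g^L\wedge(g-1)=0,\label{eq:linear}\\
\sum_{xy=g}\phi_{x,y}=2\psi_g.\label{eq:quadratic}
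\end{gather}
\end{Definition}

The components of~\eqref{eq:quadratic} in $V$ and in $\C$ are called the first
and second obstructions.

\begin{Theorem}[{\cite[Theorems~3.1 and~7.2(ii)]{SW}}]
If $\kappa$ is a Drinfeld orbifold algebra map, then $\cH_\kappa$ is a Drinfeld
orbifold algebra. Every Drinfeld orbifold algebra is isomorphic, as a filtered
algebra, to one obtained in this way.
\end{Theorem}

\subsection{Symplectic reflection groups}

Write $N_g=(1-g)V$, so that $V=V^g\oplus N_g$, and call $g$ a \emph{reflection}
if $\dim N_g=2$. A \emph{symplectic reflection group} is a finite subgroup of a
symplectic group that is generated by reflections. It is \emph{irreducible} if
it is nontrivial and preserves no proper nonzero symplectic subspace.
Throughout the paper,
\begin{equation}\label{eq:setting}
V=V_0\oplus V_1\oplus\dots\oplus V_d,\qquad G=G_1\times\dots\times G_d,
\end{equation}
where $G_i\subset Sp(V_i,\Omega_i)$ is an irreducible symplectic reflection
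group acting trivially on the other summands, and $V_0=V^G$ has any dimension.
Every symplectic reflection group has this form. Indices $i,j$ on summands are
at least $1$, and $\hV_0=V_0\oplus\C$.

The set $\cS$ of reflections is the union of the sets $\cS_i=\cS\cap G_i$. For
$s\in\cS_i$ put $\Omega_s(v,w)=2\Omega_i(\pi_sv,\pi_sw)$, where $\pi_s$ projects
$V$ onto $N_s$ along $V^s$.

\subsection{Special summands}

Let $U$ be a plane with an area form $\omega$ and trivial group action. We call
$V_i$ \emph{special} if $V_i=\h\otimes U$ and
$\Omega_i=(\cdot,\cdot)\otimes\omega$, where $\h$ is one of the following
complexified Euclidean reflection representations. In each case we attach a
vector $\beta_s\in\h^s$ to each reflection, so that
$g\beta_s=\beta_{gsg^{-1}}$.

\emph{Type A.} Here $G_i=S_n$ with $n\ge3$, and $\h\subset\C^n$ is the
orthogonal complement of $\one=\epsilon_1+\dots+\epsilon_n$. Writing $ab$ for
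the coordinatewise product, we set
\[
\beta_{(jl)}=\epsilon_j+\epsilon_l-\tfrac2n\one,\qquad
a*b=ab-\tfrac1n(a,b)\one\in\h\quad(a,b\in\h).
\]

\emph{Type I.} Here $G_i$ is dihedral of order $2m$ with $m\ge5$ odd, and
$\dim\h=2$. The $\beta_s$ are the vertices of a $G_i$-stable regular $m$-gon,
scaled so that $(\beta_s,\beta_s)=2/m$.

In both types all reflections are conjugate and
$\End_G(V_i)=\mathfrak{gl}(U)$. If $\alpha_s$ is a root of $s$ with
$(\alpha_s,\alpha_s)=2$, then
$\Omega_s(a\otimes u,b\otimes u')=(a,\alpha_s)(b,\alpha_s)\,\omega(u,u')$.

Let $\cR_i$ be the set of products of two noncommuting reflections in $G_i$.
These are the $3$-cycles in type~A and the nontrivial rotations in type~I. Let
$\cR$ be the union of the $\cR_i$ over the special summands. Each $g\in\cR_i$
has odd order, so it has a unique square root $g^{1/2}\in\langle g\rangle$. We
put
\[
\sigma_g(a,b)=(a,g^{1/2}b)-(g^{1/2}a,b).
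\]

\subsection{Strategy}

As in~\cite{FGK17,FGK21}, we solve~\eqref{eq:linear} first and then
impose~\eqref{eq:quadratic}. We treat the two obstructions together, by viewing
$\kappa_1$ as a bracket on $\hV$. All terms of~\eqref{eq:quadratic} that do not
involve $\kappa_1$ turn out to cancel. The remaining terms say that $\kappa_1$
is a Lie bracket and that, for each reflection $s$, the image of $\kappa_s$
consists of eigenvectors of the subalgebra $\hV^s$ with a prescribed character.

\section{Pre-Drinfeld orbifold algebra maps}\label{sec:pre}

\subsection{Support and invariants}

The first lemma is standard; compare \cite[Lemma~2.5]{FGK21}.

\begin{Lemma}\label{lem:support}
Let $g\ne1$ and $\mu\colon\bigwedge^2V\to\hV^g$. Then $\mu\wedge(g-1)=0$ if and
only if either $\mu=0$, or $g\in\cS$ and $\mu=\Omega_g\,z$ for some
$z\in\hV^g$.
\end{Lemma}

\begin{proof}
The space $N_g$ has positive even dimension, $g-1$ is invertible on it, and
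independent vectors of $N_g$ remain independent over $S(V^g)$. Evaluate
$\mu\wedge(g-1)=0$ on triples made of one, two or three independent vectors of
$N_g$, with the other vectors in $V^g$. This gives in turn $\mu(V^g,V^g)=0$,
$\mu(V^g,N_g)=0$ and, if $\dim N_g>2$, $\mu(N_g,N_g)=0$. The converse follows
from~\eqref{eq:plane}.
\end{proof}

The next proposition is the only place where the classification of reflection
groups is used. We write $Z(s)$ for the centralizer of $s$.

\begin{Proposition}\label{prop:invariants}
Let $G\subset Sp(V,\Omega)$ be an irreducible symplectic reflection group, and
let $s\in\cS$.
\begin{enumerate}
\item[$(a)$] Every invariant skew form on $V$ is a multiple of $\Omega$.
\item[$(b)$] If $\dim V>2$, then an element of $\End_G(V)$ that kills $V^s$ is
zero.
\item[$(c)$] In type~A, $\Hom_G(\bigwedge^2V,V)$ consists of the maps
$(a\otimes u,b\otimes u')\mapsto\omega(u,u')\,(a*b)\otimes p$ with $p\in U$. In
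all other cases it is zero.
\item[$(d)$] If $V$ is special, then $V^{Z(s)}=\beta_s\otimes U$. In all other
cases $V^{Z(s)}=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Either $V=\h\oplus\h^*$ with $G$ an irreducible complex reflection group on
$\h$, or $V$ is an irreducible complex representation; see \cite{Co} or
\cite[Section~3]{BST2}.

\emph{Case 1: $V=\h\oplus\h^*$.} Let $\ell=\dim\h$. The facts about complex
reflection groups quoted below can be found in~\cite{LT,OT}. In~(b), the kernel
is a submodule that meets both $\h$ and $\h^*$, so it is all of $V$.

By a theorem of Steinberg, $\bigwedge^2\h$ is irreducible when $\ell\ge2$. A
reflection acts on it with fixed space of codimension $\ell-1$, so it is
nontrivial. It could be isomorphic to $\h$ or $\h^*$ only for $\ell=2$, and then
its dimension is wrong. This proves~(a), and it also gives
\[
\dim\Hom_G\big(\textstyle\bigwedge^2V,V\big)
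=\dim\Hom_G(\h\otimes\h^*,\h\oplus\h^*)=2\dim\Hom_G(S^2\h,\h).
\]
If $G$ contains a scalar $\zeta\ne1$ on $\h$, then this number and $V^{Z(s)}$
are both zero. By the Shephard--Todd classification, the groups with trivial
center are $S_n$ $(n\ge3)$, $G(m,m,n)$ with $m,n\ge2$ coprime, and $W(E_6)$.

The dimension of $\Hom_G(S^2\h,\h)$ is the number of coexponents equal to $2$.
The coexponents of these groups are, respectively,
\[
1,2,\dots,n-1;\qquad 1,m+1,\dots,(n-2)m+1,\ (n-1)(m-1);\qquad 1,4,5,7,8,11.
\]
Thus $2$ occurs once for the symmetric groups, including $G(3,3,2)=S_3$ and
$G(2,2,3)=S_4$, and otherwise does not occur. Since $*$ is nonzero, (c) follows.

For~(d), the centralizer is $S_2\times S_{n-2}$ in type~A and
$\langle s\rangle$ in type~I, and its fixed space in $\h$ is $\C\beta_s$. In
$W(E_6)$ the centralizer contains a reflection subgroup of type
$A_1\times A_5$, which has full rank. It remains to treat $G(m,m,n)$ with
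$n\ge3$ and $(m,n)\ne(2,3)$, where we may take $s=(12)$. Let $\zeta$ be a
primitive $m$th root of unity. Then $Z(s)$ contains
$\operatorname{diag}(\zeta,\zeta,\zeta^{-2},1,\dots,1)$. For $n\ge4$ it also
contains the diagonal matrices with entries $\zeta,\zeta^{-1}$ in any two
positions after the second and $1$ elsewhere. These matrices have no common
nonzero fixed vector.

\emph{Case 2: $V$ is irreducible.} Parts (a) and (b) follow from Schur's lemma.
If $-1\in G$, then the spaces in (c) and (d) are zero. By Cohen's classification
\cite[Theorems~2.6, 2.9, 3.6, 4.2]{Co}, which is summarized in
\cite{BST1,BST2}, one of the following holds.
\begin{enumerate}
\item[(i)] $\dim V=2$.
\item[(ii)] $V$ is a direct sum of two symplectic planes permuted by $G$.
\item[(iii)] $V=L\oplus L^*$ with $\dim L=2$, and $G$ contains a primitive
subgroup of $GL(L)$.
\item[(iv)] $G$ is one of the thirteen groups in \cite[Table~III]{Co}. Each of
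them has a central involution.
\item[(v)] $V=P_1\oplus\dots\oplus P_n$ is a sum of $n\ge3$ planes, and $G$
consists of the elements of $K\wr S_n$ whose entries have product in $K'$. Here
$K\subset SL_2(\C)$ is finite and $[K,K]\subseteq K'\subseteq K$.
\end{enumerate}
The detailed lists in dimension four were amended in~\cite{Ta,Wa}, but we use
only this coarse description.

Recall that a nonabelian finite subgroup of $SL_2(\C)$ has even order, and that
$-1$ is the only involution in $SL_2(\C)$. This gives $-1\in G$ in~(i). In~(ii),
the subgroup preserving both planes acts irreducibly on each, so it contains one
of the involutions $(-1,-1)$, $(-1,1)$, $(1,-1)$. The last two are conjugate
under $G$, so $-1\in G$. In~(iii), the commutator subgroup of the primitive
group lies in $SL(L)$ and has even order, so $-1\in G$. In~(iv) the central
involution is $-1$ by Schur's lemma.

In~(v), $G$ need not contain $-1$. Irreducibility forces $K$ to be nonabelian,
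so $-1\in K$ and $K'\ne1$. Hence $G$ contains a copy $K'_j$ of $K'$ that acts on
$P_j$ alone and has no nonzero fixed vector there. It also contains the element
$\delta_{jl}$ that is $-1$ on $P_j\oplus P_l$ and $1$ on the other planes.

Consider a summand $P_{j_1}\otimes P_{j_2}\otimes P_{j_3}$ of $V^{\otimes3}$. If
some index $j$ occurs exactly once, then $K'_j$ has no invariants in it.
Otherwise all three indices equal some $j$, and $\delta_{jl}$ acts by $-1$. So
$(V^{\otimes3})^G=0$, which gives~(c) because $V\cong V^*$. Finally, $s$ either
moves a single plane, or it exchanges two planes $P_j,P_l$ and fixes the others
pointwise. Its centralizer contains the copies of $K'$ on all the remaining
planes, together with $s$ in the first case and $\delta_{jl}$ in the second.
Thus $V^{Z(s)}=0$.
\end{proof}

\subsection{Definitions of the cochains}

\begin{Definition}\label{def:kappa}
Choose the following parameters:
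\begin{itemize}
\item a skew bilinear map $\{\cdot,\cdot\}\colon V_0\times V_0\to\hV_0$;
\item linear maps $\rho_i\colon V_0\to\End_G(V_i)$, extended to $\hV_0$ by
$\rho_i(1)=0$;
\item elements $q_i\in\hV_0$, and a class function $s\mapsto f_s$ from $\cS$ to
$\hV_0$;
\item vectors $p_i,e_i\in U$ for each special $V_i$, with $p_i=0$ in type~I.
\end{itemize}
Here and below, terms that contain $p_i$ or $e_i$ are omitted when $V_i$ is not
special. Extend the bracket to a skew map $\kappa_1=\{\cdot,\cdot\}$ on $V$ by
setting $\{V_i,V_j\}=0$ for $i\ne j$ and
\[
\{\tau,v\}=\rho_i(\tau)v,\qquad
\{v,w\}=\Omega_i(v,w)\,q_i+\omega(u,u')\,(a*b)\otimes p_i
\]
for $\tau\in V_0$ and $v,w\in V_i$. In the last term, which occurs only in
type~A, we have written $v=a\otimes u$ and $w=b\otimes u'$. For $s\in\cS_i$ and
$g\in\cR_i$ put
\begin{gather*}
\kappa_s=\Omega_s\,z_s,\qquad\text{where}\quad z_s=\beta_s\otimes e_i+f_s,\\
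\kappa_g(a\otimes u,b\otimes u')=\sigma_g(a,b)\,\omega(u,e_i)\,\omega(u',e_i),
\end{gather*}
and let the summands other than $V_i$ lie in the kernel of $\kappa_g$. All other
components of $\kappa$ are zero.
\end{Definition}

By Proposition~\ref{prop:invariants}(a), there is a linear form $\chi_i$ on
$V_0$ such that
\[
\Omega_i(\rho_i(\tau)v,w)+\Omega_i(v,\rho_i(\tau)w)=\chi_i(\tau)\,\Omega_i(v,w).
\]
Restricting this identity to $N_s$ shows that $\chi_i(\tau)$ is the trace of
$\rho_i(\tau)$ on $N_s$, for every $s\in\cS_i$. For special $V_i$ it is the
trace of $\rho_i(\tau)$ on $U$.

\begin{Corollary}\label{cor:pre}
The maps in Definition~$\ref{def:kappa}$ satisfy~\eqref{eq:linear}. Conversely,
if $\kappa$ satisfies~\eqref{eq:linear}, then some map $\kappa'$ in
Definition~$\ref{def:kappa}$ has $\kappa'_1=\kappa_1$ and
$\kappa'^L=\kappa^L$.
\end{Corollary}

\begin{proof}
The first claim follows from the equivariance of $\Omega_s$, $\beta_s$ and
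$\sigma_g$, together with Lemma~\ref{lem:support}.

For the converse, note that $G_i$ has no invariants in $V_i$ and fixes the other
summands. Invariance of $\kappa_1$ therefore gives
\[
\kappa_1(V_0,V_0)\subseteq\hV_0,\qquad \kappa_1(V_0,V_i)\subseteq V_i,\qquad
\kappa_1(V_i,V_i)\subseteq\hV_0\oplus V_i,
\]
and $\kappa_1(V_i,V_j)\subseteq V_i\cap V_j=0$ for $i\ne j$. Parts (a) and (c)
of Proposition~\ref{prop:invariants} now give the form of $\kappa_1$. By
Lemma~\ref{lem:support}, the other nonzero components of $\kappa^L$ have the
form $\kappa_s^L=\Omega_sz_s^L$ with $s\in\cS$. Invariance says that
$gz_s^L=z^L_{gsg^{-1}}$. In particular $z_s^L\in V^{Z(s)}$, and part~(d) gives
the form of $z_s^L$.
\end{proof}

\section{Drinfeld orbifold algebra maps that deform $S(V)\#G$}\label{sec:lift}

In the four lemmas of this section, $\kappa$ is a map as in
Definition~\ref{def:kappa}.

\subsection{Clearing the obstructions off the identity}

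\begin{Lemma}\label{lem:rotation}
For every $g\in G$ and all values of the parameters,
\[
\sum_{xy=g,\ x\ne1,\ y\ne1}\phi_{x,y}=2\psi_g.
\]
Both sides are zero unless $g\in\cR$.
\end{Lemma}

\begin{proof}
Only terms with $y=t\in\cS$ contribute. Since $1-t$ kills $V^t$,
\eqref{eq:plane} gives
\begin{equation}\label{eq:phixt}
\phi_{x,t}=2\,\Omega_t\wedge\kappa_x(\cdot,z_t)\qquad(x\in G).
\end{equation}
If $x\in\cR$, then $z_t$ is in the kernel of $\kappa_x$. The same is true if $x$
is a reflection that fixes $z_t$. This is the case when $x$ commutes with $t$,
and also when $z_t\in\hV_0$. Moreover, $\psi_g=0$ for $g\notin\cR$ by
Lemma~\ref{lem:support}. So we may assume that $g\in\cR_i$ and $e=e_i\ne0$, and
sum over the factorizations $g=st$ into reflections of $G_i$.

Let $P=(1-g)\h$. The reflections $t$ that occur are the $m$ reflections with
root in the plane $P$, where $m=3$ in type~A. Let $b_t$ be the orthogonal
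projection of $\beta_t$ to $P$. Then $\beta_t-b_t$ does not depend on $t$, and
the $b_t$ form a regular $m$-gon with $(b_t,b_t)=2/m$. Therefore
\begin{equation}\label{eq:gon}
\sum_tb_t=0,\qquad\sum_t(a,b_t)\,b_t=a\quad(a\in P).
\end{equation}
Let $J$ be a quarter turn of $P$, choose the signs of the roots so that
$\alpha_t=\sqrt m\,Jb_t$, and write $h=g^{1/2}=\cos\vartheta+J\sin\vartheta$ on
$P$. If $g=st$, then $s=hth^{-1}$, so $b_s=hb_t$. It follows that
\[
(\alpha_s,\beta_t)=-\tfrac2{\sqrt m}\sin\vartheta,\qquad
(J\alpha_s,\alpha_t)=-2\sin\vartheta.
\]
On $P$ we have $\sigma_g(a,b)=-2\sin\vartheta\,(Ja,b)$, and $P^\perp$ is in the
kernel of $\sigma_g$. Hence
\[
\sigma_g(a,b)=(a,\alpha_s)(b,\alpha_t)-(a,\alpha_t)(b,\alpha_s)\qquad(a,b\in\h).
\]

Put $\xi=\omega(\cdot,e)$ and choose $\eta\in U^*$ with $\eta(e)=1$, so that
$\omega=\xi\wedge\eta$. Define linear forms $\xi_t=(\alpha_t,\cdot)\otimes\xi$
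and $\eta_t=(\alpha_t,\cdot)\otimes\eta$ on $V_i$, and extend them by zero to
$V$. Then $\Omega_t=\xi_t\wedge\eta_t$,
$\Omega_s(\cdot,z_t)=(\alpha_s,\beta_t)\xi_s$, and $\xi_s\wedge\xi_t=\kappa_g$.
By~\eqref{eq:phixt},
\[
\sum_{st=g}\phi_{s,t}=2\,\kappa_g\wedge\Lambda,\qquad\text{where}\quad
\Lambda=\sum_{st=g}(\alpha_s,\beta_t)\,\eta_t\,z_s.
\]
Here $z_s$ is $hb_t\otimes e$ plus a vector that does not depend on $t$. So for
$a\in P$, \eqref{eq:gon} gives
\begin{align*}
\Lambda(a\otimes u)&=-2\sin\vartheta\;\eta(u)\sum_t(a,Jb_t)\,hb_t\otimes e\\
&=\eta(u)\,h(2\sin\vartheta\,J)a\otimes e=\eta(u)\,(g-1)a\otimes e.
\end{align*}
The last step uses $2\sin\vartheta\,J=h-h^{-1}$. Both $\Lambda$ and $g-1$ kill
$P^\perp\otimes U$ and the other summands of $V$. Thus $\Lambda-(g-1)$ factors
through the plane $P\otimes(U/\C e)$, and so does $\kappa_g$. By
\eqref{eq:plane}, $\kappa_g\wedge\Lambda=\kappa_g\wedge(g-1)=\psi_g$.
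\end{proof}

\subsection{The obstruction at the identity}

\begin{Lemma}\label{lem:Jacobi}
We have $\phi_{1,1}=0$ if and only if the following hold for all $i$ and all
$\tau\in V_0$.
\begin{enumerate}
\item[\rm(L1)] $\hV_0$ is a Lie algebra, and $\rho_i$ is a representation of it.
\item[\rm(L2)] $\{\tau,q_i\}=\chi_i(\tau)q_i$ and
$\rho_i(\tau)p_i=\chi_i(\tau)p_i$.
\item[\rm(L3)] $\rho_j(q_i)=0$ for $j\ne i$.
\item[\rm(L4)] If $\dim V_i>2$, then $\rho_i(q_i)=\frac1n\omega(p_i,\cdot)\,p_i$
in type~A, and $\rho_i(q_i)=0$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
The equation $\phi_{1,1}=0$ is the Jacobi identity for $\{\cdot,\cdot\}$. We
test it on triples of vectors taken from the summands in~\eqref{eq:setting}.

Triples with at least two vectors in $V_0$ give (L1). For $v,w\in V_i$ we have
$\{\rho_i(\tau)v,w\}+\{v,\rho_i(\tau)w\}=\chi_i(\tau)\{v,w\}$, so the triples
$(\tau,v,w)$ give (L2). Triples with two vectors in $V_i$ and one in $V_j$ give
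(L3). Triples from three different summands give no condition.

It remains to take three vectors in $V_i$. There is no condition if
$\dim V_i=2$, so assume $\dim V_i>2$ and drop the index $i$. In type~A, for
$v_l=a_l\otimes u_l$, we have
\begin{align*}
\{v_1,\{v_2,v_3\}\}={}&\omega(u_2,u_3)\,\omega(u_1,p)
\big((a_1*(a_2*a_3))\otimes p+(a_1,a_2*a_3)\,q\big)\\
&-\Omega(v_2,v_3)\,\rho(q)v_1.
\end{align*}
The expressions $(a_1,a_2*a_3)$ and $a_1*(a_2*a_3)+\frac1n(a_2,a_3)a_1$ are
symmetric in $a_1,a_2,a_3$. Indeed, they are the sum of the coordinates of
$a_1a_2a_3$ and its projection to $\h$. Since
$\sum_{\rm cyc}\omega(u_2,u_3)u_1=0$, the symmetric terms drop out of the cyclic
sum. What is left is $-\Omega\wedge B$, where
$B=\rho(q)-\frac1n\omega(p,\cdot)p$. Outside type~A the cyclic sum is
$-\Omega\wedge B$ with $B=\rho(q)$.

Given $v_1$, we can choose $v_2,v_3$ orthogonal to $v_1$ with
$\Omega(v_2,v_3)=1$. So $\Omega\wedge B=0$ if and only if $B=0$, which is (L4).
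\end{proof}

\subsection{The obstructions at reflections}

For $w\in V^s$ the map $\{w,\cdot\}$ commutes with $s$, so it preserves $\hV^s$
and $N_s$.

\begin{Lemma}\label{lem:reflection}
For $s\in\cS$, the map $\phi_{1,s}+\phi_{s,1}$ takes values in $\hV^s$. It is
zero if and only if
\begin{equation}\label{eq:semi}
\{w,z_s\}=\tr\big(\{w,\cdot\}|_{N_s}\big)\,z_s\qquad\text{for all }w\in V^s.
\end{equation}
\end{Lemma}

\begin{proof}
We have $\phi_{1,s}=2\,\Omega_s\wedge\{\cdot,z_s\}$ by~\eqref{eq:phixt}, and
$\phi_{s,1}(v_1,v_2,v_3)=2\sum_{\rm cyc}\Omega_s(v_1,\{v_2,v_3\})z_s$. Both
vanish if two arguments lie in $V^s$, or if all three lie in the plane $N_s$.
For $w\in V^s$ and $v,v'\in N_s$, their sum at $(w,v,v')$ is
\[
2\Omega_s(v,v')\{w,z_s\}-2\big(\Omega_s(\{w,v\},v')+\Omega_s(v,\{w,v'\})\big)z_s.
\]
This is $2\Omega_s(v,v')$ times the difference of the two sides
of~\eqref{eq:semi}, and that difference lies in $\hV^s$.
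\end{proof}

\begin{Lemma}\label{lem:semi}
Assume {\rm(L4)}, and let $s\in\cS_i$. Then \eqref{eq:semi} is equivalent to the
following conditions.
\begin{enumerate}
\item[\rm(R1)] $\{\tau,f_s\}=\chi_i(\tau)f_s$ and
$\rho_i(\tau)e_i=\chi_i(\tau)e_i$ for all $\tau\in V_0$.
\item[\rm(R2)] $\rho_j(f_s)=0$ for $j\ne i$.
\item[\rm(R3)] If $\dim V_i>2$, then $\rho_i(f_s)=\frac2n\omega(e_i,\cdot)\,p_i$
in type~A, and $\rho_i(f_s)=0$ otherwise.
\item[\rm(R4)] If $V_i$ is special, then $2e_i\otimes q_i=p_i\otimes f_s$ in
$U\otimes\hV_0$.
\end{enumerate}
Moreover, {\rm(L4)} and {\rm(R4)} imply that $p_i$ and $e_i$ are linearly
dependent.
\end{Lemma}

\begin{proof}
If $p_i\ne0$, then $q_i\ne0$ by (L4), and so (R4) gives $e_i\in\C p_i$. This
proves the last claim.

For $w\in V_0$, equation~\eqref{eq:semi} is (R1). For $w\in V_j$ with $j\ne i$,
the trace is zero and $\{w,z_s\}=-\rho_j(f_s)w$, which gives (R2). It remains to
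take $w\in V_i^s$. This space is zero if $\dim V_i=2$, so assume $\dim V_i>2$
and drop the index $i$ from the parameters.

Outside type~A the trace is zero, and
$\{w,z_s\}=\Omega(w,\beta_s\otimes e)\,q-\rho(f_s)w$. The two terms lie in
different summands. Their vanishing is equivalent to (R4) and, by
Proposition~\ref{prop:invariants}(b), to (R3).

In type~A we may take $s=(12)$ and $w=a\otimes u$, where the first two
coordinates of $a$ have a common value $a_1$. Then
\[
a*\alpha_s=a_1\alpha_s,\qquad a*\beta_s=a_1\beta_s-\tfrac2na,\qquad
(a,\beta_s)=2a_1.
\]
The trace is therefore $a_1\omega(u,p)$, and~\eqref{eq:semi} becomes
\[
\omega(u,e)\Big(\big(a_1\beta_s-\tfrac2na\big)\otimes p+2a_1q\Big)
-a\otimes\rho(f_s)u=a_1\omega(u,p)\,(\beta_s\otimes e+f_s).
\]
Since $a_1\ne0$ for $a=\beta_s$, the component of this equation in $\hV_0$ is
(R4). Given (R4), the vectors $p$ and $e$ are dependent, so
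$\omega(u,e)p=\omega(u,p)e$. The component in $V_i$ then reduces to (R3).
\end{proof}

\subsection{Drinfeld orbifold algebra maps}

\begin{Theorem}\label{thm:general}
Let $G$ and $V$ be as in~\eqref{eq:setting}. The Drinfeld orbifold algebra maps
are exactly the maps of Definition~$\ref{def:kappa}$ whose parameters satisfy
{\rm(L1)--(L4)} and, for every reflection, {\rm(R1)--(R4)}. Different parameters
give different maps.
\end{Theorem}

\begin{proof}
We first show that every Drinfeld orbifold algebra map $\kappa$ has the form in
Definition~\ref{def:kappa}. Take $\kappa'$ as in Corollary~\ref{cor:pre}. The
linear parts $\phi^L_{x,y}$ are the same for $\kappa$ and $\kappa'$.

If $g\notin\cS\cup\{1\}$, then~\eqref{eq:quadratic} and
Lemma~\ref{lem:rotation} give $(\kappa_g^C-\kappa_g'^C)\wedge(g-1)=0$. So
$\kappa_g=\kappa'_g$ by Lemma~\ref{lem:support}. If $g=s\in\cS$, they give
\[
\phi^L_{1,s}+\phi^L_{s,1}=2\,\kappa_s^C\wedge(s-1).
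\]
The left side has values in $V^s$ by Lemma~\ref{lem:reflection}, and the right
side has values in $N_s$, so both are zero. Hence $\kappa^C_s=c_s\Omega_s$,
where $s\mapsto c_s$ is a class function by invariance. Setting $f_s^C=c_s$ puts
$\kappa$ in the required form.

Now let $\kappa$ be any map of that form. By Lemma~\ref{lem:rotation},
\eqref{eq:quadratic} is equivalent to
\[
\phi_{1,1}=0,\qquad\phi_{1,s}+\phi_{s,1}=0\quad(s\in\cS),\qquad
\phi_{g,1}=0\quad(g\in\cR).
\]
By Lemmas~\ref{lem:Jacobi}--\ref{lem:semi}, the first two conditions are
equivalent to (L1)--(L4) and (R1)--(R4).

These imply the third condition. Let $g\in\cR_i$. We may assume $e_i\ne0$, since
otherwise $\kappa_g=0$. Then $p_i\in\C e_i$. By (R1), $e_i$ is an eigenvector of
$\rho_i(\tau)\in\mathfrak{gl}(U)$ whose eigenvalue is the trace, so
$\rho_i(\tau)U\subseteq\C e_i$. Thus the $V_i$-component of every bracket
$\{v,w\}$ lies in $\h\otimes e_i$. Every bracket is therefore in the kernel of
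$\kappa_g$, and $\phi_{g,1}=0$.

Finally, the parameters can be read off from $\kappa_1$ and the $\kappa_s$.
\end{proof}

Condition (L1) allows every Lie algebra structure on $V_0$, so one cannot expect
a finite list of solutions for general $V_0$. We give complete lists for the
doubled permutation representation and for irreducible groups.

\section{Drinfeld orbifold algebra maps that deform $S(W^*\oplus W)\#S_n$}
\label{sec:perm}

\subsection{The equations}

Let $n\ge3$. Then $W^*\oplus W=V_0\oplus V_1$, where $\dim V_0=2$ and $V_1$ has
type~A. Fix an area form $\omega_0$ on $V_0$. The bracket on $V_0$ is
$\{\tau,\tau'\}=\omega_0(\tau,\tau')\,r$ for some $r\in\hV_0$, and it satisfies
the Jacobi identity because $\bigwedge^3V_0=0$. Write $\rho,p,e$ for
$\rho_1,p_1,e_1$, and rescale by putting $q=nq_1$ and $f=\frac n2f_s$. The $21$
parameters are
\[
\rho\in\Hom(V_0,\mathfrak{gl}(U)),\qquad p,e\in U,\qquad q,f,r\in\hV_0.
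\]
Define $k\in V_0$ by $\tr\rho(\tau)=\omega_0(\tau,k)$. By
Theorem~\ref{thm:general}, the Drinfeld orbifold algebra maps form the algebraic
set $\cX\subset\C^{21}$ given by the following equations, for all
$\tau,\tau'\in V_0$:
\begin{gather}
[\rho(\tau),\rho(\tau')]=\omega_0(\tau,\tau')\,\rho(r),\label{E1}\\
q^L\otimes r=k\otimes q,\qquad f^L\otimes r=k\otimes f,\label{E2}\\
\rho(\tau)p=\tr\rho(\tau)\,p,\qquad\rho(\tau)e=\tr\rho(\tau)\,e,\label{E3}\\
\rho(q)=\omega(p,\cdot)\,p,\qquad\rho(f)=\omega(e,\cdot)\,p,\qquad
e\otimes q=p\otimes f.\label{E4}
\end{gather}
These are homogeneous quadratic equations that do not involve $n$. The linear
part of $\kappa$ is supported on the identity when $(\rho,p,q^L,r^L)\ne0$, and
it is supported off the identity when $(e,f^L)\ne0$.

\subsection{Families of solutions}

For $0\ne\theta\in V_0$ and $A\in\mathfrak{gl}(U)$, put
$\rho_{\theta,A}(\tau)=\omega_0(\tau,\theta)A$. These are exactly the maps
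$\rho$ that kill $\theta$. For such a map $k=(\tr A)\theta$, and~\eqref{E1} says
that $\rho(r)=0$. Table~\ref{tab} defines eleven families.

\begin{table}[ht]
\centering
\caption{Drinfeld orbifold algebra maps for $S_n$ on $W^*\oplus W$. Parameters
not mentioned in a row are zero. The closures of these families are the
irreducible components of $\cX$.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c}
\hline
Family & Parameters & Dimension\\
\hline
$\cF_1$ & $p\ne0$,\ \ $\rho(V_0)U\subseteq\C p$,\ \
 $\rho(q)=\omega(p,\cdot)p$, & 8\\
 & $(e,f)=\lambda(p,q)$ with $\lambda\in\C$,\ \ $r=\mu q$ where $k=\mu q^L$ &\\
$\cF_2$ & $e\ne0$,\ \ $\rho=\rho_{\theta,A}$,\ \ $\im A\subseteq\C e$,\ \
 $r^L\in\C\theta$ & 7\\
$\cF_3$ & $e\ne0$,\ \ $\rho=\rho_{\theta,A}$,\ \ $A\in\C\,\omega(e,\cdot)e$,\ \
 $r^L\in\C\theta$,\ \ $f\in\C$ & 7\\
$\cF_4$ & $q$, $f$ arbitrary & 6\\
$\cF_5$ & $\rho=\rho_{\theta,A}$,\ \ $\tr A=0$,\ \ $q^L,f^L\in\C\theta$ & 8\\
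$\cF_6$ & $\rho=\rho_{\theta,A}$,\ \ $\tr A\ne0$,\ \ $r^L=k$,\ \
 $q,f\in\C r$ & 8\\
\hline
$\cF_7$ & $\rho=\rho_{\theta,A}$,\ \ $\tr A=0$,\ \ $r^L\in\C\theta$,\ \
 $q,f\in\C$ & 8\\
$\cF_8$ & \eqref{E1} holds,\ \ $\rho(r)\ne0$,\ \ $k=0$,\ \ $q,f\in\C$ & 8\\
$\cF_9$ & $\rho=\rho_{\theta,A}$,\ \ $r^L\in\C\theta$ & 7\\
$\cF_{10}$ & \eqref{E1} holds,\ \ $\rho(r)\ne0$ & 7\\
$\cF_{11}$ & $\rho(V_0)$ commutative,\ \ $r\in\C$ & 7\\
\hline
\end{tabular}
\end{table}

\begin{Lemma}\label{lem:families}
Each $\cF_j$ is an irreducible subset of $\cX$ of the stated dimension.
\end{Lemma}

\begin{proof}
In $\cF_1$ the map $\rho(q)$ is nonzero and traceless. So $q^L\ne0$ and
$k\in\C q^L$, which determines $\mu$. Choose $\tau$ with
$\omega_0(\tau,q^L)=1$. Then $\rho(\tau)$ is an arbitrary map $U\to\C p$, and
its trace is $\mu$. Hence $\rho(\tau)\rho(q)=\mu\rho(q)$ and
$\rho(q)\rho(\tau)=0$, which gives~\eqref{E1}. The other equations are clear.
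The family is an affine bundle over the set of triples $(p,q,\lambda)$ with $p$
and $q^L$ nonzero, and its dimension is $2+3+1+2$.

For the other families, \eqref{E1}--\eqref{E4} follow by substitution. Each
family with $\rho=\rho_{\theta,A}$ is the image of an open subset of a vector
bundle. The base is the set of lines $\C\theta$, or of pairs $(\C\theta,e)$. The
line $\C\theta$ is recovered from $\rho$ when $A\ne0$, so counting parameters
gives the dimensions. The family $\cF_4$ is a linear space.

In $\cF_8$ and $\cF_{10}$, choose $\tau$ with $\omega_0(\tau,r^L)=1$. Then
\eqref{E1} reads $[\rho(\tau),\rho(r)]=\rho(r)$. Thus $\rho(r)$ lies in the
two-dimensional conjugacy class of nonzero nilpotent matrices. Given $\rho(r)$,
the matrix $\rho(\tau)$ ranges over an affine plane, or over an affine line if
it must be traceless. These families are therefore irreducible, of dimensions
$3+2+1+2$ and $3+2+2$.

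Finally, two elements of $\mathfrak{gl}(U)$ commute exactly when their traceless
parts are linearly dependent. Such pairs form an irreducible variety of
dimension six, which settles $\cF_{11}$.
\end{proof}

\subsection{Irreducible components}

\begin{Theorem}\label{thm:components}
The irreducible components of $\cX$ are the eleven distinct sets
$\overline{\cF_1},\dots,\overline{\cF_{11}}$. The general map in each of the
first six has linear part supported both on and off the identity. The maps in
the last five have linear part supported only on the identity.
\end{Theorem}

\begin{proof}
The claims about support can be read from Table~\ref{tab}. We first show that
every point of $\cX$ lies in some $\overline{\cF_j}$. Note that~\eqref{E3} means
$\rho(V_0)U\subseteq\C p$ if $p\ne0$, and $\rho(V_0)U\subseteq\C e$ if $e\ne0$.

\emph{Case 1: $p\ne0$.} By~\eqref{E4} we have $q^L\ne0$, $k=\mu q^L$ and
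$(e,f)=\lambda(p,q)$ for some scalars $\mu$ and $\lambda$. By~\eqref{E2},
$r=\mu q$. The point lies in $\cF_1$.

\emph{Case 2: $p=0$ and $e\ne0$.} By~\eqref{E4}, $q=0$ and $\rho(f)=0$. Since
every $\rho(\tau)$ has image in $\C e$,
\[
[\rho(\tau),\rho(\tau')]=\tr\rho(\tau)\,\rho(\tau')-\tr\rho(\tau')\,\rho(\tau)
=\omega_0(\tau,\tau')\,\rho(k).
\]
So $\rho(r)=\rho(k)$. Put $E=\omega(e,\cdot)e$. There are three subcases.

Suppose that $\rho$ is injective. Then it maps onto $\Hom(U,\C e)$, so $k\ne0$.
Also $r^L=k$ and $f^L=0$, and then $f=0$ by~\eqref{E2}. The map $\rho(k)$ is
nonzero and traceless, so $\rho(k)=\nu E$ with $\nu\ne0$. Keep $\rho,e,r$ fixed
and replace $(p,q,f)$ by
$(\varepsilon e,\ \varepsilon^2r/\nu,\ \varepsilon r/\nu)$. For
$\varepsilon\ne0$ this is a point of $\cF_1$, and it tends to the given point as
$\varepsilon\to0$.

Suppose that $f^L\ne0$. Then $\rho=\rho_{f^L,A}$ for some $A$, and $r=(\tr A)f$
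by~\eqref{E2}. Choose $\gamma\in V_0^*$ with $\gamma(f^L)=1$. Keep $e,f,r$ fixed
and replace $(\rho,p,q)$ by
$(\rho+\varepsilon\gamma(\cdot)E,\ \varepsilon e,\ \varepsilon f)$. This does
not change $k$, and again it gives points of $\cF_1$ that tend to the given
point.

Suppose that $f^L=0$ and $\rho$ is not injective. Then $\rho(r)=0$
by~\eqref{E1}, so we can write $\rho=\rho_{\theta,A}$ with $r^L\in\C\theta$.
By~\eqref{E2}, either $f=0$ or $\tr A=0$. The point lies in $\cF_2$ or $\cF_3$.

\emph{Case 3: $p=e=0$ and $(q^L,f^L)\ne0$.} Here $\rho(q)=\rho(f)=0$. If $q^L$
and $f^L$ are independent, then $\rho=0$, and~\eqref{E2} gives $r=0$. This is
$\cF_4$. Otherwise they span a line $\C\theta$, and $\rho=\rho_{\theta,A}$. If
$\tr A=0$, then $r=0$ by~\eqref{E2}, which is $\cF_5$. If $\tr A\ne0$, write
$q^L=\mu k$ and $f^L=\mu'k$. Then~\eqref{E2} gives $q=\mu r$ and $f=\mu'r$. Since
$(\mu,\mu')\ne0$, it follows that $r^L=k$. This is $\cF_6$.

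\emph{Case 4: $p=e=0$ and $q^L=f^L=0$.} By~\eqref{E2}, either $k=0$ or $q=f=0$.
If $\rho(r)\ne0$, the point lies in $\cF_8$ or $\cF_{10}$. If $\rho(r)=0$ and
$\rho$ is not injective, it lies in $\cF_7$ or $\cF_9$. If $\rho(r)=0$ and
$\rho$ is injective, then $r^L=0$ and $\rho(V_0)$ is a commutative plane. There
is no such plane in $\mathfrak{sl}(U)$, so $k\ne0$ and the point lies in
$\cF_{11}$.

It remains to show that none of the closures contains another.
\begin{itemize}
\item The five of dimension eight are distinct. The condition $p=0$ separates
$\cF_1$ from the rest, and $q^L=0$ separates $\cF_5,\cF_6$ from $\cF_7,\cF_8$.
The condition $r=0$ separates $\cF_5$ from $\cF_6$, and the rank of $\rho$
separates $\cF_7$ from $\cF_8$.
\item The vectors $q^L$ and $f^L$ are dependent on every family except $\cF_4$.
\item General points of $\cF_2$ and $\cF_3$ have $e\ne0$ and $r^L\ne k$. But
$r^L=k$ on $\cF_1$, and $e=0$ on $\cF_4,\dots,\cF_{11}$. The families $\cF_2$
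and $\cF_3$ have equal dimension and are separated by $f=0$.
\item General points of $\cF_9$, $\cF_{10}$ and $\cF_{11}$ have $k\ne0$ and
$r^L\ne k$. But $k=0$ on $\cF_5,\cF_7,\cF_8$, and $r^L=k$ on $\cF_1,\cF_6$. So
these three families lie in no closure of larger dimension. Among them,
$\operatorname{rank}\rho\le1$ holds identically only on $\cF_9$, and $r^L=0$
only on $\cF_{11}$.\qedhere
\end{itemize}
\end{proof}

\begin{Corollary}\label{cor:conj}
The maps with linear part supported only on the identity form a projective
variety of dimension seven. The maps with linear part supported only off the
identity form a projective variety of dimension four.
\end{Corollary}

\begin{proof}
The affine cone over the first variety is $\cX\cap\{e=0,\ f^L=0\}$. It contains
$\cF_7$, and $\dim\cF_7=\dim\cX=8$. The cone over the second is given by
$\rho=0$, $p=0$ and $q^L=r^L=0$. There \eqref{E1}--\eqref{E4} reduce to
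$q^Ce=0$ and $r^Cf^L=0$ in the seven remaining parameters. The solution set is a
union of linear spaces of dimensions $5$, $4$, $4$ and $3$.
\end{proof}

\begin{Remark}
Our parameters and those of~\cite{FGK21} are linear coordinates on the same
space of components $\kappa_1$ and $\kappa_s$. So Corollary~\ref{cor:conj}
proves the conjectures on these two varieties made in
\cite[Sections~4.5 and~5.3]{FGK21}. We do not address the degrees conjectured in
\cite[Table~1]{FGK21}. The examples with mixed support in
\cite[Theorem~5.10]{FGK21} are the points of $\cF_3$ with $A=0$ and $r^L\ne0$.
\end{Remark}

\section{Descriptions of the algebras}\label{sec:algebras}

\subsection{Algebras for irreducible groups}

\begin{Theorem}\label{thm:irreducible}
Let $G\subset Sp(V)$ be an irreducible symplectic reflection group. If $V$ is
not special, then every Drinfeld orbifold algebra map has $\kappa^L=0$.

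If $V=\h\otimes U$ is special, then the maps with $\kappa^L\ne0$ are those of
Definition~$\ref{def:kappa}$ with $p_1=0$, $q_1=0$, $e_1=e\in U\setminus\{0\}$
and $f_s=c\in\C$. The algebra $\cH_\kappa$ is then generated by $G$ and two
copies $\{X_a\}$ and $\{Y_a\}$ of the $G$-module $\h$, with relations
\[
[X_a,X_b]=0,\qquad
[Y_a,X_b]=\sum_{s\in\cS}(a,\alpha_s)(b,\alpha_s)(X_{\beta_s}+c)\,s,\qquad
[Y_a,Y_b]=\sum_{g\in\cR}\sigma_g(a,b)\,g.
\]
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} with $V_0=0$. Then $q_1$ and the $f_s$ are
scalars and $\rho_1=0$, so $\kappa^L=0$ unless $V$ is special. In the special
case, (L4) gives $p_1=0$, and the only remaining condition is $q_1e_1=0$, from
(R4). For the presentation, choose $y\in U$ with $\omega(y,e)=1$, and put
$X_a=a\otimes e$ and $Y_a=a\otimes y$.
\end{proof}

This proves Theorem~\ref{thB}. In particular, the doubled standard
representation of $S_n$ has no map with mixed support, which answers the
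question in \cite[Remark~6.6]{FGK21}.

\subsection{Trigonometric Cherednik algebras}

Let $H_{t,c}$ be the rational Cherednik algebra of $\mathfrak{gl}_n$-type. It is
generated by $S_n$, commuting elements $x_1,\dots,x_n$, and commuting elements
$y_1,\dots,y_n$, with relations
\[
[y_i,x_j]=-c\,(ij)\quad(i\ne j),\qquad[y_i,x_i]=t+cM_i,\qquad
\text{where}\quad M_i=\sum_{l\ne i}(il).
\]
The monomials $x^\mu y^\nu g$ form a basis~\cite[Theorem~1.3]{EG}. Let
$H^+_{t,c}$ be the subalgebra generated by $S_n$ and the elements $x_i$ and
$x_iy_i$. Inverting the $x_i$ in either algebra gives the trigonometric
Cherednik algebra of $GL_n$; see~\cite{Su,KN}. We therefore call $H^+_{t,c}$ its
polynomial part. The generators in the next lemma are known (compare~\cite{Gu}),
and we include the short verification.

\begin{Lemma}\label{lem:trig}
Put $X_i=x_i$ and $Y_i=\frac12(x_iy_i+y_ix_i)$, and extend linearly to elements
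$X_a$, $Y_a$ for $a\in\C^n$. The algebra $H^+_{t,2\lambda}$ is presented by
$S_n$ and these two copies of $\C^n$, with relations
\begin{equation}\label{eq:trig}
\begin{gathered}
{}[X_a,X_b]=0,\qquad[Y_a,Y_b]=\lambda^2\sum_{g\in\cR}\sigma_g(a,b)\,g,\\
[Y_a,X_b]=tX_{ab}+\lambda\sum_{i<j}(a_i-a_j)(b_i-b_j)(X_i+X_j)\,(ij).
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
The last relation follows from
$[Y_i,X_j]=\frac12\big(x_i[y_i,x_j]+[y_i,x_j]x_i\big)$. For the second, put
$L_i=x_iy_i$, so that $Y_i=L_i+\frac t2+\lambda M_i$. For $i\ne j$ we have
\[
[L_i,L_j]=-2\lambda(L_i-L_j)(ij),\qquad[L_i,M_j]=[M_i,L_j]=(L_i-L_j)(ij).
\]
Hence
\[
[Y_i,Y_j]=\lambda^2[M_i,M_j]=\lambda^2\sum_{l\ne i,j}\big((i\,j\,l)-(i\,l\,j)\big).
\]
This is the second relation, because $\sigma_g(a,b)=(ga,b)-(a,gb)$ for a
$3$-cycle $g$.

The algebra presented by~\eqref{eq:trig} is spanned by the ordered monomials
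$X^\mu Y^\nu g$. Their images in $H_{t,2\lambda}$ have the distinct leading
terms $x^{\mu+\nu}y^\nu g$, so they are linearly independent.
\end{proof}

\begin{Theorem}\label{thm:trig}
Let $n\ge3$.
\begin{enumerate}
\item[$(1)$] For $S_n$ acting on $W^*\oplus W$, every map $\kappa\in\cF_1$ with
$k\ne0$ satisfies $\cH_\kappa\cong H^+_{1,2\lambda}$, where $\lambda$ is as in
Table~$\ref{tab}$.
\item[$(2)$] For $S_n$ acting on $\h^*\oplus\h$, the algebra of
Theorem~$\ref{thm:irreducible}$ is the quotient of $H^+_{0,2}$ by the central
elements $X_\one-\frac n2c$ and $Y_\one$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Choose $\tau\in V_0$ with $\tr\rho(\tau)=1$. Then $\rho(\tau)$ is a
projection onto $\C p$, and its kernel is spanned by a vector $y$ with
$\omega(y,p)=1$. Put
\[
X_a=a\otimes p,\quad Y_a=a\otimes y\quad(a\in\h),\qquad X_\one=q,\qquad
Y_\one=\tau.
\]
Since $q^L\ne0$ and $\tr\rho(q)=0$, these elements together with $1$ span $\hV$.
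So $\cH_\kappa$ is presented by their commutators.

For $a,b\in\h$, Definition~\ref{def:kappa} gives~\eqref{eq:trig} with $t=1$.
This uses
\[
X_{a*b}+\tfrac1n(a,b)\,q=X_{ab},\qquad
z_{(ij)}=\lambda X_{\beta_{(ij)}}+\tfrac{2\lambda}nq=\lambda(X_i+X_j).
\]
When $a$ or $b$ is $\one$, the relations~\eqref{eq:trig} follow from
\[
\rho(\tau)p=p,\quad\rho(\tau)y=0,\quad\rho(q)p=0,\quad\rho(q)y=-p,\quad
\{\tau,q\}=q.
\]

(2) For $t=0$, \eqref{eq:trig} shows that $X_\one$ and $Y_\one$ are central. In
the quotient we have $X_i+X_j=X_{\beta_{(ij)}}+c$. So \eqref{eq:trig} with
$\lambda=1$ becomes the presentation in Theorem~\ref{thm:irreducible}.
\end{proof}

\end{document}
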